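# One model and a least counterexample: a short normalisation proof for System F with subtyping and sized (co)induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepigre and Raffalli proved normalisation, consistency and type safety for an extension of System F with subtyping, choice operators, sized (co)inductive types and circular derivations. We give a short, self-contained proof. Types denote arbitrary sets of values, so there are no saturation conditions to verify. The choice operator of an induction rule denotes a least counterexample, so one model suffices for a whole circular derivation. The same argument gives strong normalisation without the fixpoint combinator and termination of every weak reduction with it.

## 1. Introduction

The following is the main theorem of [1] (Theorems 7.24, 7.25, 7.27 and 8.18). Section 2 recalls the definitions.

**Theorem.** *Let $t$ be a closed pure term, and let $\vdash t:A$ have a well-founded derivation. Let $\to$ be weak reduction or, if the derivation lies in the core system, full reduction. Then:*

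1. *There is no infinite $\to$-reduction from $t$.*
2. *$A$ is neither $\forall X.X$ nor the empty sum.*
3. *If $A$ is simple, then $t\to^* d$ for a normal form $d$ such that $\vdash d:A$ is derivable.*

### The known proof

The only proof I know is that of Lepigre and Raffalli. Their journal version is [2]; all numbering and comparisons here refer to [1].

Their proof uses reducibility in the style of Tait and Girard [3]. Types denote saturated sets, and each type former is shown to preserve saturation. The construction is then modified to accommodate the fixpoint combinator. Circular derivations are justified by building an infinite sequence of models and applying Ramsey's theorem, following Lee, Jones and Ben-Amram [4].

Grotenhuis and Otten [11] recently translated abstract cyclic proofs into inductive ones, using annotations and unfolding. Their result concerns circularity alone and does not supply a model of this system.

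### What is new

The contribution is the proof, which makes three simplifications.

* **No closure conditions.** Types range over a full powerset. Saturated sets and their closure properties ([1, 7.3–7.11 and 7.16–7.20]) disappear. Sixteen subtyping rules reduce to the definitions of union and intersection.
* **One model.** We first use the size-change condition to well-order the potential counterexamples. Each induction witness then denotes the least actual one. This removes the change-of-model lemma and the sequence of models. Ramsey's theorem is not used.
* **One argument for both systems.** A term witness with nothing to choose is left undefined, so types may be empty. The two systems then differ only in the set of terms and the reduction used. This also repairs an error in the second adequacy lemma of [1] (see Section 8).

Several ingredients are borrowed. Arbitrary sets of closed values are standard for proving termination of a fixed evaluation strategy, as in [7]. Riba [5, 6] analysed strong-normalisation candidates and their unions through their values. Lemma 1 is essentially [1, Lemma 8.11], and Lemma 2 is a form of the fundamental lemma of perpetuality [8]. Lemma 4 is the size-change principle [4], with a Dickson-style proof in the spirit of [9]. The iteration defining $\mu$ and $\nu$ is that of [1]. Reading $\varepsilon$ as "the least" goes back to Hilbert's school [10]. Everything we use is proved below.

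## 2. The system

This section only restates definitions from [1].

### Syntax

Terms, types and ordinal expressions are

$$
\begin{aligned}
t,u ::={}& x \mid \lambda x.t \mid t\,u \mid \{l_i=t_i\}_{i\in I} \mid t.l \mid C\,t \mid [\,t \mid C_i\to t_i\,]_{i\in I} \mid Yx.t \mid \varepsilon_{x\in A}(t\notin B),\\
A,B ::={}& X \mid A\to B \mid \{l_i:A_i\}_{i\in I} \mid \{l_i:A_i;\dots\}_{i\in I} \mid [C_i \text{ of } A_i]_{i\in I} \mid \forall X.A \mid \exists X.A\\
&\mid \forall\alpha.A \mid \exists\alpha.A \mid \mu_\kappa X.A \mid \nu_\kappa X.A \mid A\wedge\kappa \mid A\vee\kappa \mid \varepsilon_X(t\in A) \mid \varepsilon_X(t\notin A),\\
\kappa,\tau ::={}& \alpha \mid \infty \mid \kappa+1 \mid (\varepsilon_{\bar\alpha<\bar w}\,\varphi)_i .
\end{aligned}
$$

The two record types are called *strict* and *extensible*. We write $F$ for $X\mapsto A$ and $\mu_\kappa F$ for $\mu_\kappa X.A$, and likewise for $\nu$. No covariance is required. A type is *simple* if it is closed and built from variables, sums, strict records and $\mu_\infty$.

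A *judgement* is $t:A$ or $t\in A\subset B$, and $t$ is its *subject*. The $\varepsilon$-expressions are *witnesses*. Inside them, $t\in A$ and $t\notin A$ mean $t:A$ and its negation. A term witness has no free $\lambda$-variables. A term without witnesses is *pure*.

In an ordinal witness, $\varphi$ is formed from a judgement by negation and quantification over the subject. Each bound $w_i$ is absent, an ordinal expression, or one of the variables $\alpha_j$. In the last case, the bound of component $i$ is component $j$.

### Reduction

*Values* are abstractions, records and terms $C\,t$, with arbitrary components. *Frames* are

$$E ::= \square\,u \;\mid\; \square.l \;\mid\; [\,\square\mid C_i\to t_i\,]_{i\in I}.$$

The redexes are the terms $E[v]$ with $v$ a value, and the terms $Yx.s$. For $k\in I$,

$$
\begin{aligned}
(\lambda x.s)\,u&\to s[x:=u], & \{l_i=t_i\}_{i\in I}.l_k&\to t_k,\\
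[\,C_k\,u\mid C_i\to t_i\,]_{i\in I}&\to t_k\,u, & Yx.s&\to s[x:=Yx.s].
\end{aligned}
$$

Every other $E[v]$ is a run-time error and contracts to $\Omega=(\lambda x.xx)(\lambda x.xx)$. Termination therefore excludes errors.

*Full* reduction contracts any redex. *Weak* reduction contracts any redex that is not under a $\lambda$. Both are stable under substitution.

### Ordinary rules

A *sequent* $\gamma\vdash J$ consists of a closed judgement $J$ and a finite set $\gamma$ of closed ordinal expressions, assumed nonzero. We leave $\gamma$ implicit. A prefix "$\delta\vdash$" on a premise adds $\delta$ to $\gamma$.

**Order.** The relations $\kappa\le_i\tau$, for $i\in\mathbb Z$, are generated as follows.

* $\kappa\le_i\kappa$ holds for $i\le0$.
* $\kappa\le_{i+1}\tau$ gives $\kappa+1\le_i\tau$, and $\kappa\le_{i-1}\tau$ gives $\kappa\le_i\tau+1$.
* Let $e$ be a witness component with bound $\kappa$. Then $e\le_i\tau$ follows from $\kappa\le_i\tau$. If $\kappa\in\gamma$, it also follows from $\kappa\le_{i-1}\tau$.

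We write $\le$ for $\le_0$ and $<$ for $\le_1$.

**Typing.** The types $A\wedge\delta$ and $A\vee\delta$ iterate the connective over the set $\delta$.

| Rule | Premises | Conclusion |
|---|---|---|
| $\varepsilon$ | $e\in A\subset D$, where $e=\varepsilon_{x\in A}(t\notin B)$ | $e:D$ |
| $\to_i$ | $\lambda x.t\in(A\to B)\vee\delta\subset D$ and $\delta\vdash t[x:=\varepsilon_{x\in A}(t\notin B)]:B$ | $\lambda x.t:D$ |
| $\times_i$ | $\{l_i=t_i\}\in\{l_i:A_i\}\vee\delta\subset D$ and all $\delta\vdash t_i:A_i$ | $\{l_i=t_i\}:D$ |
| $+_i$ | $C\,t\in[C\text{ of }A]\vee\delta\subset D$ and $\delta\vdash t:A$ | $C\,t:D$ |
| $\to_e$ | $t:(A\to B)\wedge\delta$ and $\delta\vdash u:A$ | $t\,u:B$ |
| $\times_e$ | $t:\{l:B;\dots\}$ | $t.l:B$ |
| $+_e$ | $t:[C_i\text{ of }A_i]\wedge\delta$ and all $\delta\vdash t_i:A_i\to B$ | $[\,t\mid C_i\to t_i\,]:B$ |
| $Y$ | $t[x:=Yx.t]:A$ | $Yx.t:A$ |

In $(\times_i)$ and $(+_i)$, either $\delta$ is empty or the subject is *weakly normal*: built from abstractions and witnesses by records and constructors.

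In the *core system*, $Y$ does not occur and $\delta$ is always empty. It includes the system of [1, §5].

**Subtyping.**

| Rule | Premises | Conclusion |
|---|---|---|
| $=$ | none | $t\in A\subset A$ |
| $\to$ | $e\in A_2\subset A_1$ and $t\,e\in B_1\subset B_2$, where $e=\varepsilon_{x\in A_2}(t\,x\notin B_2)$ | $t\in(A_1\to B_1)\subset(A_2\to B_2)$ |
| $\times$ | $t.l_i\in A_i\subset B_i$ for $i\in I'$ | $t\in R\subset R'$ |
| $+$ | $I\subseteq I'$ and $[\,t\mid C_i\to\lambda x.x\,]\in A_i\subset B_i$ for each $i\in I$ | $t\in[C_i\text{ of }A_i]_I\subset[C_i\text{ of }B_i]_{I'}$ |
| $\mu^\infty$ | $t\in A\subset F(\mu_\infty F)$ | $t\in A\subset\mu_\infty F$ |
| $\nu^\infty$ | $t\in F(\nu_\infty F)\subset B$ | $t\in\nu_\infty F\subset B$ |

In $(\times)$, the record types $R$ and $R'$ have fields $(l_i:A_i)_{i\in I}$ and $(l_i:B_i)_{i\in I'}$. Either both are strict and $I=I'$, or $R'$ is extensible and $I'\subseteq I$.

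The other sixteen rules concern the following types $U$, which we call *joins* and *meets*.

| Join | Meet | Instance $U(a)$ | Index $z$ | Side condition | $\eta$ |
|---|---|---|---|---|---|
| $\exists X.A$ | $\forall X.A$ | $A[X:=a]$ | $X$ | none | $\emptyset$ |
| $\exists\alpha.A$ | $\forall\alpha.A$ | $A[\alpha:=a]$ | $\alpha$ | none | $\emptyset$ |
| $\mu_\kappa F$ | $\nu_\kappa F$ | $F(\mu_aF)$, resp. $F(\nu_aF)$ | $\alpha<\kappa$ | $\gamma\vdash a<\kappa$ | $\{\kappa\}$ |
| $A\wedge\kappa$ | $A\vee\kappa$ | $A$ | none | $\kappa\in\gamma$ | $\{\kappa\}$ |

Each row has four rules.

* *Join right:* from $t\in D\subset U(a)$ and the side condition, infer $t\in D\subset U$.
* *Meet left:* from $t\in U(a)\subset D$ and the side condition, infer $t\in U\subset D$.
* *Join left:* from $\eta\vdash t\in U(e)\subset D$ with $e=\varepsilon_z(t\in U(z))$, infer $t\in U\subset D$.
* *Meet right:* from $\eta\vdash t\in D\subset U(e)$ with $e=\varepsilon_z(t\notin U(z))$, infer $t\in D\subset U$.

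### Circular rules

A *general sequent* is a closed expression $\Sigma=\forall\bar\alpha\,(\gamma\vdash K\Rightarrow J)$. Here $\gamma\subseteq\bar\alpha$, and $K$ is a set of constraints $\alpha_i<\alpha_j$, at most one for each $i$. The formula $J$ is a judgement or has the form $\forall x\,(x\in A\subset B)$, with $x$ not free in $A$ or $B$.

* **(G)** From $\Sigma$, infer $\gamma'\vdash J[\bar\alpha:=\bar\tau]$. This requires $\gamma[\bar\alpha:=\bar\tau]\subseteq\gamma'$, and $\gamma'\vdash\tau_i<\tau_j$ for each constraint $\alpha_i<\alpha_j$. A quantified $x$ is instantiated by any closed term.
* **(I)** Infer $\Sigma$ from $(\gamma\vdash J)[\bar\alpha:=\bar\kappa]$, where the *induction witness* $\bar\kappa$ is $\varepsilon_{\bar\alpha}\neg J$ with the bounds given by $K$. A quantified $x$ is instantiated by $\varepsilon_{x\in A}(x\notin B)[\bar\alpha:=\bar\kappa]$. Above this rule, $\Sigma$ may be used as a hypothesis.

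In [1, §§2 and 4], ordinal witnesses enter a judgement as closed parameters of a predicate whose meaning is fixed in advance; Lemma 2.8 there relies on this. Every witness created by a rule is closed. We allow open witnesses of all three sorts and keep only this consequence of that convention:

> $(*)$ No induction witness is a substitution instance of an open witness occurring in the derivation.

A derivation is a finite tree. Its *call graph* has the occurrences $b$ of (I) as nodes. Follow a branch upwards from the premise of $b$ to the first (G), if there is one. The general sequent used there is the conclusion or the hypothesis of some node $b'$. This gives an edge $b\to b'$, labelled by the matrix

$$
M_{ij}=\begin{cases}-1&\text{if }\gamma'\vdash\tau_j<\kappa_i,\\ 0&\text{otherwise, if }\gamma'\vdash\tau_j\le\kappa_i,\\ \infty&\text{otherwise.}\end{cases}
$$

Here $\bar\kappa$ is the witness of $b$, and $\gamma'$ and $\bar\tau$ come from that (G).

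Paths are labelled using the associative product $(MN)_{ik}=\min_j M_{ij}\circ N_{jk}$, where $a\circ a'$ is $\infty$ if either argument is, and $\min(a,a')$ otherwise. The derivation is *well-founded* if every idempotent label of a nonempty closed path has $-1$ on its diagonal.

## 3. Evaluation

Fix a well-founded derivation $\Pi$. We treat two cases at once.

* **Strong case** ($\Pi$ in the core system): $\mathcal T$ is the set of pure $Y$-free terms, possibly open, and $\to$ is full reduction.
* **Weak case:** $\mathcal T$ is the set of closed pure terms, and $\to$ is weak reduction.

A pure term *terminates* if it has no infinite $\to$-reduction. Let $S$ be the set of terminating terms in $\mathcal T$, and $V$ the set of values in $S$.

A *head context* $H$ is a possibly empty nest of frames. A pure term is a value, or has the form $H[x]$, or has the form $H[r]$ for a unique $H$ and redex $r$. Contracting this $r$ is a *head step*. For $t\in S$, let $h(t)$ be the term at which head steps stop. If $t$ is closed, then $h(t)$ is a value.

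For an **arbitrary** set $P\subseteq V$, say that $t$ *realises* $P$ when

$$t\Vdash P\quad:\Longleftrightarrow\quad t\in S,\text{ and } h(t)\in P \text{ if } h(t)\text{ is a value}.$$

In particular, a value realises $P$ exactly when it belongs to $P$.

**Lemma 1.** *Let $u\in\mathcal T$ and $u\to^*u'$. If $p[x:=u]$ terminates, so does $p[x:=u']$.*

*Proof.* Write $p[u]$ for $p[x:=u]$. In the strong case, $p[u]\to^*p[u']$.

In the weak case, obtain $q$ from $p$ by putting $u'$ for the free occurrences of $x$ that are not under a $\lambda$. Then $p[u]\to^*q[u]$ and $p[u']=q[u']$. In $q$, the variable $x$ occurs only under $\lambda$. So any step from $p[u']$ leads to a term $q'[u']$ with $q\to q'$, and then $p[u]\to^+q'[u]$. Repeating this turns an infinite reduction of $p[u']$ into one of $p[u]$. ∎

**Lemma 2.** *Let $H[r]\in\mathcal T$, where $r$ is a redex whose immediate subterms terminate. Let $r'$ be its contractum. Then $H[r]$ and $H[r']$ realise the same sets.*

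*Proof.* The step $H[r]\to H[r']$ is a head step. So it suffices to show that $H[r]$ terminates if $H[r']$ does.

Until $r$ is contracted, all steps occur in its immediate subterms or in the terms of the frames of $H$. All of these terminate. An infinite reduction must therefore begin

$$H[r]\to^*H_1[r_1]\to H_1[r_1'].$$

We show that the last term terminates.

For a projection, a case analysis or an error, $r'\to^*r_1'$, so $H_1[r_1']$ is a reduct of $H[r']$.

Otherwise $r'=s[x:=u]$ and $r_1'=s_1[x:=u_1]$, with $s\to^*s_1$ and $u\to^*u_1$. (For $r=Yx.s$, take $u=r$ and $u_1=r_1$.) The term $H_1[s_1[x:=u]]$ is a reduct of $H[r']$. Apply Lemma 1 with $p=H_1[s_1]$, taking $x$ fresh for $H_1$. ∎

**Lemma 3.** *Let $P\subseteq V$, let $t\in S$, and let $E$ be a frame whose terms lie in $S$.*

* (a) *If $h(t)$ is not a value, then $E[t]\Vdash P$.*
* (b) *If $h(t)$ is a value, then $E[t]\Vdash P$ if and only if the contractum of $E[h(t)]$ realises $P$.*
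* (c) *If $Yx.s\in\mathcal T$ and $s[x:=Yx.s]\Vdash P$, then $Yx.s\Vdash P$.*

*Proof.* Since $t$ terminates, Lemma 2 applies to each head step from $E[t]$ to $E[h(t)]$. So these two terms realise the same sets.

In (a), $E[h(t)]$ has the form $H[x]$ and the terms of its frames terminate. It therefore terminates and realises every set. For (b), apply Lemma 2 once more. In (c), $s$ terminates because a substitution instance of it does, so Lemma 2 applies. ∎

## 4. Ordering the potential counterexamples

Let $O$ be the ordinal $\omega_1+\omega$. A *state* is a pair $(b,\bar o)$, where $b$ is a node of the call graph and $\bar o$ assigns elements of $O$ to its variables $\bar\alpha$.

Write $\bar o'<_M\bar o$ if $o'_j<o_i$ whenever $M_{ij}=-1$, and $o'_j\le o_i$ whenever $M_{ij}=0$. By the definition of the product, $\bar o''<_N\bar o'<_M\bar o$ implies $\bar o''<_{MN}\bar o$.

A *move* goes from $(b,\bar o)$ to $(b',\bar o')$ if some edge $b\to b'$ has a label $M$ with $\bar o'<_M\bar o$.

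**Lemma 4.** *The states can be well-ordered so that every move goes strictly down.*

*Proof.* It suffices to exclude an infinite sequence of moves. We can then order states by their rank for the move relation, and well-order each rank arbitrarily.

Suppose there is such a sequence. Infinitely many of its states have the same node. Every infinite sequence of ordinals has an infinite nondecreasing subsequence: take a least term, then a least later term, and so on. Apply this to each coordinate in turn.

We obtain a state $(b,\bar o)$ and a later state $(b,\bar o')$ with $\bar o\le\bar o'$ coordinatewise. Also $\bar o'<_M\bar o$, where $M$ labels the closed path between them. Hence $\bar o<_M\bar o$, and so $\bar o<_{M^n}\bar o$ for all $n\ge1$.

The powers of $M$ form a finite semigroup, so one of them is idempotent. It labels a closed path, so it has a diagonal entry $-1$. This gives $o_k<o_k$ for some $k$, a contradiction. ∎

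Fix such a well-order. It depends only on the call graph, so we may use it to define the model.

## 5. The model

An environment $\rho$ sends $\lambda$-variables to $\mathcal T$, type variables to subsets of $V$, and ordinal variables to $O$. We define the meaning $[\![e]\!]\rho$ by recursion on the expression $e$, usually omitting $\rho$.

**Terms and judgements.** Obtain $[\![t]\!]\in\mathcal T$ by replacing the free variables and outermost witnesses of $t$ by their meanings, without capture. If one of those witnesses is undefined, then so is $[\![t]\!]$.

* $t:A$ is true if $[\![t]\!]$ is undefined or $[\![t]\!]\Vdash[\![A]\!]$.
* $t\in A\subset B$ is true if $t:A$ implies $t:B$.
* Negation is classical, and $\forall x$ ranges over $\mathcal T$.

A context is *positive* if none of its members denotes $0$. A sequent is true if its judgement is true or its context is not positive.

**Ordinals.** The symbol $\infty$ denotes $\omega_1$, and $+1$ denotes successor.

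**Types.** These denote subsets of $V$.

* $A\to B$ consists of the $\lambda x.s\in V$ such that $s[x:=u]\Vdash[\![B]\!]$ for all $u\Vdash[\![A]\!]$.
* $[C_i\text{ of }A_i]_{i\in I}$ consists of the $C_k\,u\in V$ with $k\in I$ and $u\Vdash[\![A_k]\!]$.
* $\{l_i:A_i;\dots\}_{i\in I}$ consists of the records in $V$ that have, for each $i\in I$, a field $l_i$ realising $[\![A_i]\!]$. The strict type also forbids other fields.
* $\exists$ and $\forall$ denote union and intersection, over all subsets of $V$ or over all elements of $O$.
* $A\wedge\kappa$ and $A\vee\kappa$ denote $[\![A]\!]$ if $[\![\kappa]\!]\ne0$. Otherwise they denote $\emptyset$ and $V$ respectively.
* $\mu_\kappa X.A$ and $\nu_\kappa X.A$ denote $m_{[\![\kappa]\!]}$ and $n_{[\![\kappa]\!]}$, where $f(P)=[\![A]\!]\rho[X\mapsto P]$ and

$$m_o=\bigcup_{o'<o}f(m_{o'}),\qquad n_o=\bigcap_{o'<o}f(n_{o'}).$$

An empty intersection is $V$. Thus every join is the union of its instances, and every meet is their intersection. For $\wedge$ and $\vee$ there is one instance if $[\![\kappa]\!]\neq0$, and none otherwise.

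Whatever $f$ is, $m_o$ increases and $n_o$ decreases with $o$. Since $V$ is countable, each sequence has two equal consecutive terms below $\omega_1$, and is constant from there on. Hence

$$f(m_{\omega_1})\subseteq m_{\omega_1+1}=m_{\omega_1},\qquad n_{\omega_1}=n_{\omega_1+1}\subseteq f(n_{\omega_1}).\tag{1}$$

**Witnesses.** Each witness has a set $Z$ of solutions.

| Witness | Solutions | Meaning if $Z=\emptyset$ |
|---|---|---|
| $\varepsilon_{x\in A}(t\notin B)$ | the $u\Vdash[\![A]\!]$ making $t:B$ false at $x\mapsto u$ | undefined |
| $\varepsilon_X(t\in A)$, resp. $\varepsilon_X(t\notin A)$ | the $P\subseteq V$ making $t:A$ true, resp. false, at $X\mapsto P$ | $\emptyset$ |
| $\varepsilon_{\bar\alpha<\bar w}\,\varphi$ | the tuples over $O$ satisfying the bounds and $\varphi$ | $\bar0$ |

If $Z\neq\emptyset$, the witness denotes the element of $Z$ given by a fixed choice function, with one exception.

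Let $b$ have conclusion $\forall\bar\alpha\,(\gamma\vdash K\Rightarrow J)$. Call a state $(b,\bar o)$ *refuting* if, at $\bar\alpha\mapsto\bar o$, the context $\gamma$ is positive, $K$ holds and $J$ is false. Equivalently, $\bar o$ is a solution of the witness of $b$ and is nonzero at the variables in $\gamma$. The exception is:

> **If $\bar\kappa$ is the induction witness of the node of some refuting state, it denotes the tuple of the least such state.**

This allows several nodes to share a witness. The clause uses only the solution set of $\bar\kappa$ and data fixed beforehand, so the recursion is legitimate. In all cases, a witness that has a solution denotes one.

**Lemma 5.**

* (a) *If $e$ occurs in $\Pi$ and $[\![a]\!]\rho$ is defined, then $[\![e[z:=a]]\!]\rho=[\![e]\!]\rho[z\mapsto[\![a]\!]\rho]$.*
* (b) *Inequalities $\kappa\le\tau$ and $\kappa<\tau$ derivable in a positive context $\gamma$ hold in the model.*

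*Proof.* (a) Use induction on $e$. Only a witness with $z$ free needs comment. Its solution sets on the two sides agree by the induction hypothesis. By $(*)$, neither side is an induction witness, so the same choice is made.

(b) By induction on the derivation, $\kappa\le_i\tau$ implies $[\![\kappa]\!]+(n+i)\le[\![\tau]\!]+n$ for all large integers $n$. The reflexivity and successor rules are immediate. A witness component with bound $\kappa$ is either below $[\![\kappa]\!]$ or equal to $0$. So it is at most $[\![\kappa]\!]$, and strictly less if $\kappa\in\gamma$. This gives the other two rules. ∎

## 6. Soundness

**Lemma 6.** *Every ordinary inference of $\Pi$ with true premises has a true conclusion.*

*Proof.* We may assume that the conclusion has a positive context and a defined subject. We write expressions for their meanings and use Lemma 5(a) silently.

**Subtyping.** Suppose that $t$ realises the left type. If $h(t)$ is not a value, then $t$ realises every type. So let $v=h(t)$ be a value. Then $t\Vdash P$ just means $v\in P$, and we must show that $v$ lies in the right type.

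* *Rules $(=)$, $(\mu^\infty)$, $(\nu^\infty)$.* The first is trivial, and the others follow from (1).

* *Join right and meet left.* By the side condition and Lemma 5(b), $U(a)$ is one of the sets whose union or intersection is $U$.

* *Join left.* Since $v\in U$, some instance contains $v$. Hence $\eta$ is positive, and the witness $e$ selects such an instance. The premise gives $v\in D$.

* *Meet right.* If $v\notin U$, some instance omits $v$. Hence $\eta$ is positive, and $e$ selects such an instance. This contradicts the premise.

* *Rule $(\to)$.* Here $v=\lambda x.s$. By Lemma 3(b), $t\,u$ and $s[x:=u]$ realise the same sets for each $u\in S$. If $v\notin A_2\to B_2$, the witness $e$ therefore has a solution, so $e\Vdash A_2$ and $t\,e\nVdash B_2$. The first premise gives $e\Vdash A_1$, whence $t\,e\Vdash B_1$. This contradicts the second premise.

* *Rule $(\times)$.* Here $v$ is a record, and the side condition ensures that its labels fit $R'$. By Lemma 3(b), its field $l_i$ realises the same sets as $t.l_i$. The premises give $v\in R'$.

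* *Rule $(+)$.* Here $v=C_k\,u$ with $k\in I\subseteq I'$ and $u\Vdash A_k$. By Lemma 3(b), used twice, $[\,t\mid C_k\to\lambda x.x\,]$ realises the same sets as $u$. The premise for $k$ gives $u\Vdash B_k$.

**Rules $(\varepsilon)$ and $(Y)$.** A defined witness $\varepsilon_{x\in A}(t\notin B)$ realises $A$, and hence $D$ by the premise. Rule $(Y)$ is Lemma 3(c).

**Introductions.** The subject is a value $v$, and the first premise has the form $v\in T\vee\delta\subset D$. It suffices to show $v\in T\vee\delta$.

Suppose that $\delta$ is not positive. Then we are in the weak case and $T\vee\delta=V$. The value $v$ is built by records and constructors from abstractions and meanings of witnesses. All of these terminate, so $v\in V$.

Suppose that $\delta$ is positive. Then $T\vee\delta=T$ and the typing premises apply. For records and constructors they give $v\in T$ directly.

For $v=\lambda x.s$, we have $s[x:=u]\Vdash B$ for every $u\Vdash A$. Otherwise the witness would denote a counterexample, and the typing premise would be false. It remains to check that $v$ terminates. In the weak case it has no reduct. In the strong case take $u=x$, which realises every set, to see that $s$ terminates.

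**Eliminations.** The subject is $E[t]$, and the first premise says $t\Vdash T\wedge\delta$, with $\delta=\emptyset$ for projections.

The set $\delta$ is positive. In the strong case it is empty. In the weak case $h(t)$ is a value, so $T\wedge\delta\ne\emptyset$. Thus $t\Vdash T$, the other premises apply, and the terms of $E$ lie in $S$.

By Lemma 3(a) we may assume $h(t)\in T$. By Lemma 3(b) it then suffices that the contractum of $E[h(t)]$ realises $B$. For applications and projections, this is the definition of $T$. For a case analysis, the contractum is $t_k\,u$ with $t_k\Vdash A_k\to B$ and $u\Vdash A_k$. The argument just given for applications covers it. ∎

**Lemma 7 (adequacy).** *Every sequent $\gamma\vdash J$ of $\Pi$ is true.*

*Proof.* From any false sequent, Lemma 6 lets us climb through false sequents until we reach the conclusion of a rule (G). Let $b'$ be the node it refers to, and $\bar\tau$ its instantiation.

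The state $(b',[\![\bar\tau]\!])$ is refuting. Indeed, the context $\gamma'$ of the false conclusion is positive. This gives the required positivity and, by Lemma 5(b), the constraints. The formula of $b'$ is false at $[\![\bar\tau]\!]$ by Lemma 5(a).

So it suffices to show that no state is refuting. Otherwise, let $(b,\bar o)$ be the least refuting state. By definition, the induction witness of $b$ denotes $\bar o$. Hence the premise of $b$ is false. (If its formula is $\forall x\,(x\in A\subset B)$, the term witness in that premise has a solution, and so denotes one.)

Climb from this premise as above. We reach a refuting state $(b',[\![\bar\tau]\!])$ along an edge $b\to b'$, with label $M$ say. Since $\gamma'$ is positive, Lemma 5(b) gives $[\![\bar\tau]\!]<_M\bar o$. This is a move, so the new refuting state is smaller than the least one, a contradiction. ∎

## 7. Proof of the theorem

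Since $t$ is closed and pure, $[\![t]\!]=t$. Lemma 7 gives $t\Vdash[\![A]\!]$. So $t$ terminates, which is part 1.

Moreover, $h(t)$ is a closed value in $[\![A]\!]$. Both $\forall X.X$ and the empty sum denote $\emptyset$. This gives part 2.

For part 3, call a term *data* if it is built from records and constructors alone. Data terms are normal. For a simple type $B$, let $\mathcal D(B)$ consist of those $v\in V$ that are either open or reduce to a data term $d$ with a non-circular core derivation of $\vdash d:B$.

Let $B$ be built from variables, sums, strict records and $\mu_\infty$. Let $\sigma$ substitute simple types for its free variables, and suppose $\rho(X)\subseteq\mathcal D(\sigma X)$ for each of them. We show by induction on $B$ that

$$[\![B]\!]\rho\subseteq\mathcal D(B\sigma).$$

* *Variables.* This is the hypothesis.

* *Sums and strict records.* Let $v\in[\![B]\!]\rho$ be closed. Each component $u$ of $v$ realises the corresponding $[\![B_i]\!]\rho$, so $h(u)$ is a closed value in that set. By induction, $u$ reduces to data of type $B_i\sigma$. Reduce all components in this way. Type the result by $(+_i)$, $(+)$ and $(=)$, or by $(\times_i)$ and $(=)$.

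* *The case $B=\mu_\infty X.B_0$.* Put $L=B\sigma$ and $L'=B_0\sigma[X:=L]$. A non-circular derivation of $d:L'$ for data $d$ ends with $(\times_i)$ or $(+_i)$. Applying $(\mu^\infty)$ to its subtyping premise yields a derivation of $d:L$. So $\mathcal D(L')\subseteq\mathcal D(L)$. By the induction hypothesis for $B_0$, if $m_o\subseteq\mathcal D(L)$ then $f(m_o)\subseteq\mathcal D(L')\subseteq\mathcal D(L)$. Transfinite induction gives $m_{\omega_1}\subseteq\mathcal D(L)$.

Taking $B=A$ gives $h(t)\in\mathcal D(A)$. Since $h(t)$ is closed, part 3 follows. ∎

## 8. Two intermediate results of Lepigre and Raffalli

Neither remark is needed for the theorem.

**Abstract circular proofs.** Theorem 4.14 of [1] concerns arbitrary judgements whose ordinary rules are sound under every choice of witnesses. It concludes that well-founded derivations are sound under every choice. The argument of Lemma 7 proves this too.

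Take the least state $(b,\bar o)$ that is refuting under some choice, and let $\bar\kappa$ be the witness of $b$. Keep the choices for witnesses syntactically smaller than $\bar\kappa$, give $\bar\kappa$ the value $\bar o$, and choose the rest in order of size. The formula of $b$ is part of $\bar\kappa$, so its meaning is unchanged and the new choice is legitimate. The premise of $b$ is now false, and climbing from it gives a smaller refuting state.

**Why the weak case uses closed terms.** In the model of [1, §8], every type contains the variables. The adequacy lemma for that model (Theorem 8.17) fails as printed. Consider

$$t=\lambda z.\lambda g.\,z\,(g\,\{\})\ :\ \forall\alpha.\ (\forall X.X)\to\big((\{\}\to\{\})\vee\alpha\big)\to\{\}.$$

This judgement is derivable. If $\kappa$ is the witness for $\alpha$, then $z$ has type $(\{\}\to\{\})\wedge\kappa$. Rule $(\to_e)$ therefore lets us type $g\,\{\}$ with $\kappa$ in the context.

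In that model, take $\alpha=0$, a variable for $z$, and $g=\lambda y.\Omega$. Both arguments lie in the required sets. But $t\,z\,g$ reduces weakly to $z\,\Omega$, which diverges. So $t$ is not in the interpretation of its type.

In our weak case, nothing realises $T\wedge\kappa$ when $\kappa$ denotes $0$. This makes the elimination rules sound, and the main theorem stands.
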